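\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{CAPACITARY ESTIMATES AND RICCATI TYPE PARABOLIC EQUATIONS WITH MEASURABLE COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$u_t-\dv A(x,t,\nabla u)=|\nabla u|^q+\mu$$
with measure data, in $\R^{N+1}$ or in a bounded cylinder $\Omega\times(0,T)$. Q.-H. Nguyen proved that it is solvable when $|\mu|$ is dominated by a small multiple of a parabolic capacity, provided that $A$ has small mean oscillation in $x$ and $\Omega$ is Reifenberg flat. For $1<q\le2$ we remove both hypotheses: $A$ is only measurable in $(x,t)$, and $\Omega$ is any bounded open set. This range is optimal. For every $q>2$ there is a linear, uniformly elliptic $A$ for which the Dirichlet problem has no solution with any nonzero data. We also prove that the capacity condition is necessary for nonnegative, compactly supported data when $1<q<2$. This range is optimal as well.
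\end{abstract}
\tableofcontents

\section{Introduction}
This article is concerned with the Riccati type equation
\begin{equation}\label{eq}
u_t-\dv A(x,t,\nabla u)=|\nabla u|^q+\mu
\end{equation}
in $\R^{N+1}$ or in $\Omega_T=\Omega\times(0,T)$. Here $N\ge2$, $q>1$, $\Omega\subset\R^N$ is bounded and open, and $\mu$ is a signed Radon measure. The Carath\'eodory field $A$ is subject to
\begin{align}
&|A(x,t,\xi)|\le\Lambda_1|\xi|,\label{A1}\\
&\langle A(x,t,\xi)-A(x,t,\xi'),\xi-\xi'\rangle\ge\Lambda_2|\xi-\xi'|^2\label{A2}
\end{align}
for all $\xi,\xi'\in\R^N$ and a.e.\ $(x,t)$, with $\Lambda_1,\Lambda_2>0$. Nothing else is assumed about $A$.

For the stationary equation $-\Delta u=|\nabla u|^q+\mu$ with $\mu\ge0$, Hansson, Maz'ya and Verbitsky \cite{HMV} characterized solvability by the inequality $\mu\le C\Cp_{1,q'}$. This was extended to quasilinear elliptic operators by Phuc \cite{Ph}, Nguyen and Phuc \cite{NP1,NP2}, and Adimurthi and Phuc \cite{AP}. These papers work with coefficients of small mean oscillation on Reifenberg flat domains. For the heat equation with the source $u^q$, necessary and sufficient conditions go back to Baras and Pierre \cite{BP}; see also Diebou and Phuc \cite{DP}. Sufficient conditions on the initial data for $u_t-\Delta u=|\nabla u|^q$ can be found in \cite{IKO}.

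The closest work to ours is Nguyen's memoir \cite{Ng}. There \eqref{eq} is solved under the condition
\begin{equation}\label{cap}
|\mu|(K)\le\varepsilon_0\Cp_{\mathcal G_1,q'}(K)\quad\text{for all compact }K\subset\R^{N+1},
\end{equation}
or its homogeneous version in $\R^{N+1}$ \cite[Theorems 2.28 and 2.31]{Ng}. It is assumed that $A_\xi$ is bounded, that $A$ has small BMO seminorm in $x$, and that $\Omega$ is Reifenberg flat. For linear $A$, data in divergence form are added in \cite{Ng2} under the same regularity hypotheses.

For measurable $A$, less is known beyond the subcritical range $q<\frac{N+2}{N+1}$. The results of \cite[Theorems 2.27 and 2.30]{Ng} require a thick complement, a Marcinkiewicz condition stronger than \eqref{cap}, and $q<1+\frac{\theta}{N+2}$, where $\theta>2$ is a Gehring exponent. We know of no earlier converse to \eqref{cap}, even for the heat operator.

We determine for which $q$ condition \eqref{cap} is sufficient, and for which $q$ it is necessary, under \eqref{A1} and \eqref{A2} alone.
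\begin{description}
\item[i.] It is sufficient for all $A$ and all $\Omega$ if and only if $q\le2$.
\item[ii.] With some constant in place of $\varepsilon_0$, it is necessary for all $A$ and all nonnegative, compactly supported data if and only if $q<2$.
\end{description}
In $\R^{N+1}$, and in domains with thick complement, sufficiency extends up to an exponent $q_*>2$ which depends on the ellipticity constants. For $q\ge2$ we do not characterize the admissible data. For large $q$ our results do not replace those of \cite{Ng}; they show that some regularity hypothesis is unavoidable there.

The capacitary gradient estimate of \cite{Ng} is deduced from weighted inequalities for all $A_\infty$ weights, which fail for measurable coefficients. We instead split the gradient into dyadic pieces. Each piece obeys a Morrey estimate which is subcritical for the trace inequality associated with \eqref{cap}. For the converse, the difficulty is that a positive measure can be absorbed by $u_t$ without producing any gradient. We show that, when $q<2$, this effect decays geometrically with the scale.

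\section{Main Results}
We write $n=N+2$, $p=q'=\frac q{q-1}$ and $T_0=\diam\Omega+T^{1/2}$. Distances between points $z=(x,t)$ are measured with $\|z\|=\max\{|x|,\sqrt{2|t|}\}$. The balls of this metric are
$$Q_r(z)=B_r(x)\times(t-r^2/2,t+r^2/2),\qquad Q_r=Q_r(0).$$
For a measure $\nu\ge0$ and $0<R\le\infty$ put
$$\I_\beta^R[\nu](z)=\int_0^R\frac{\nu(Q_\rho(z))}{\rho^{n-\beta}}\frac{d\rho}\rho,\qquad
\M_1^R[\nu](z)=\sup_{0<\rho<R}\frac{\nu(Q_\rho(z))}{\rho^{n-1}} .$$
We omit $R$ when it is infinite. The parabolic Riesz and Bessel kernels of order one are
$$\mathcal H_1(x,t)=c_N\chi_{\{t>0\}}t^{-\frac{N+1}2}e^{-\frac{|x|^2}{4t}},\qquad \mathcal G_1=e^{-t}\mathcal H_1 .$$
Let $\Cp_{\mathcal G_1,p}(K)=\inf\{\|f\|_p^p:f\ge0,\ \mathcal G_1*f\ge\chi_K\}$. We denote by $[\nu]_{\mathcal G}$ the least constant $C$ such that $|\nu|(K)\le C\Cp_{\mathcal G_1,p}(K)$ for all compact $K$, and set $[\nu]_{\mathcal G}=\infty$ if there is none. We define $\Cp_{\mathcal H_1,p}$ and $[\nu]_{\mathcal H}$ in the same way. Functions and measures are extended by zero.

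The Dirichlet problem is
\begin{equation}\label{D}
\begin{cases}
u_t-\dv A(x,t,\nabla u)=|\nabla u|^q+\mu&\text{in }\Omega_T,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma&\text{in }\Omega,
\end{cases}
\end{equation}
where $\mu$ and $\sigma$ are finite signed measures. We set $\omega=\mu+\sigma\otimes\delta_{\{t=0\}}$.

The complement of $\Omega$ is called \emph{$c_0$-thick} if the relative $2$-capacity of $\overline{B_r(x)}\setminus\Omega$ in $B_{2r}(x)$ is at least $c_0r^{N-2}$ for all $x\notin\Omega$ and $r>0$. Since $\Omega$ is bounded, this is the thickness condition of \cite{Ng}, up to the value of $c_0$. In Section \ref{s:lin} we define a number $q_*=q_*(N,\Lambda_1,\Lambda_2,c_0)>2$. We shall refer to the alternative
\begin{equation}\label{H}
1<q<2,\qquad\text{or}\qquad 2\le q<q_*\ \text{ and }\ \R^N\setminus\Omega\text{ is $c_0$-thick}.
\end{equation}
Constants implied by $\lesssim$ and $\sim$ depend only on $N,q,\Lambda_1,\Lambda_2$, on $c_0$ when thickness is assumed, and on any subscripts shown.

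The first result is the gradient estimate. It should be compared with \cite[Theorem 2.17 and Corollary 8.5]{Ng}.

\begin{theorem}\label{T1}
Assume \eqref{H} and $\M_1^{2T_0}[|\omega|]\in L^q(\R^{N+1})$. Then problem \eqref{D}, with the term $|\nabla u|^q$ deleted, has a solution such that
$$\|\nabla u\|_{L^q(\Omega_T)}\lesssim\|\M_1^{2T_0}[|\omega|]\|_{L^q(\R^{N+1})},\qquad
[|\nabla u|^q]_{\mathcal G}\lesssim_{T_0}[\omega]_{\mathcal G}^q .$$
\end{theorem}

The next two theorems give existence for the Riccati type equation.

\begin{theorem}\label{T2}
Let $1<q\le2$ and let $\Omega$ be any bounded open set. There is $\varepsilon_0=\varepsilon_0(N,q,\Lambda_1,\Lambda_2,T_0)>0$ such that \eqref{D} has a solution whenever $[\omega]_{\mathcal G}\le\varepsilon_0$. If $\R^N\setminus\Omega$ is $c_0$-thick, this also holds for $2\le q<q_*$, with $\varepsilon_0$ depending in addition on $c_0$. Under \eqref{H} the solution can be chosen so that $[|\nabla u|^q]_{\mathcal G}\lesssim_{T_0}[\omega]_{\mathcal G}^q$.
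\end{theorem}

\begin{theorem}\label{T3}
There is $q_*=q_*(N,\Lambda_1,\Lambda_2)>2$ with the following property. Let $\frac{N+2}{N+1}<q<q_*$ and $[\mu]_{\mathcal H}\le\varepsilon_0(N,q,\Lambda_1,\Lambda_2)$. Then \eqref{eq} has a solution in $\R^{N+1}$ with $[|\nabla u|^q]_{\mathcal H}\lesssim[\mu]_{\mathcal H}^q$. If $\mu$ is carried by $\{t\ge0\}$, then $u=0$ for $t<0$. If $q<2$, then $\fint_{Q_r}|u|\lesssim r^{2-p}$ for all $r>0$.
\end{theorem}

The converse is local and does not use \eqref{A2}.

\begin{theorem}\label{T4}
Let $1<q<2$, and let $u$ solve \eqref{eq} in an open set $O\subset\R^{N+1}$, with $\mu\ge0$. Put $\nu=\mu+|\nabla u|^q$.
\begin{description}
\item[a.] If $\overline{Q_{2R}(z_0)}\subset O$, then
$$[\chi_{Q_{R/8}(z_0)}\nu]_{\mathcal G}\lesssim_R1+\fint_{Q_{2R}(z_0)}|u|.$$
\item[b.] If $O=\R^{N+1}$ and
\begin{equation}\label{decay}
\liminf_{R\to\infty}\fint_{Q_R}|u|=0,
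\end{equation}
then $[\nu]_{\mathcal H}\le C_0(N,q,\Lambda_1)$.
\end{description}
\end{theorem}

Together these results give a parabolic form of the criterion of \cite{HMV}.

\begin{corollary}\label{C}
\begin{description}
\item[a.] Let $1<q<2$, and let $\omega\ge0$ have compact support in $\Omega\times[0,T)$. Problem \eqref{D} has a solution with data $\varepsilon\mu,\varepsilon\sigma$ for some $\varepsilon>0$ if and only if $[\omega]_{\mathcal G}<\infty$.
\item[b.] Let $\frac{N+2}{N+1}<q<2$ and $\mu\ge0$. Equation \eqref{eq} has a solution in $\R^{N+1}$ satisfying \eqref{decay} if $[\mu]_{\mathcal H}\le\varepsilon_0$, and only if $[\mu]_{\mathcal H}\le C_0$.
\end{description}
\end{corollary}

In particular, the class of data in \textbf{a} does not depend on $A$. By \cite[Corollary 4.20]{Ng}, the condition on the initial datum reads $\sigma\le C\Cp_{\mathbf G_{2/q-1},q'}$, with the usual Bessel capacity of $\R^N$.

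Finally, the exponent $2$ in Theorem \ref{T2} cannot be increased.

\begin{theorem}\label{T5}
For every $q>2$ there are $\Lambda>1$ and a measurable $a:\R^N\to\{\Lambda^{-1},\Lambda\}$ with the following property. Let $O\subset\R^{N+1}$ be open, $u\in L^1_{\rm loc}(O)$ and $\nabla u\in L^q_{\rm loc}(O)$. If $u_t-\dv(a\nabla u)$ is a Radon measure, then $\partial_{x_1}u=0$. Consequently, for $A=a(x)\xi$ and any $\Omega$, problem \eqref{D} has a solution only if $\mu=0$ and $\sigma=0$.
\end{theorem}

Theorem \ref{T4}\textbf{a} and Corollary \ref{C}\textbf{a} are false for every $q\ge2$; see Remark \ref{rem}.

\section{The notion of solutions and compactness}
\begin{definition}
A \emph{solution} of \eqref{eq} in an open set $O$ is a function $u\in L^1_{\rm loc}(O)$ with $\nabla u\in L^q_{\rm loc}(O)$ which satisfies the equation in $\mathcal D'(O)$. A \emph{solution} of \eqref{D} is a function $u\in L^1(0,T;W_0^{1,1}(\Omega))$ with $\nabla u\in L^q(\Omega_T)$ whose extension by zero solves \eqref{eq} in $\Omega\times(-\infty,T)$, with $\omega$ in place of $\mu$.
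\end{definition}

The solutions of \eqref{D} that we construct belong to $L^{r}(0,T;W_0^{1,r}(\Omega))$ with $r=\min\{q,2\}$.

Let $D=\Omega\times(t_1,t_2)$ be bounded and $h\in L^2(D)$. By the theory of monotone operators \cite{Li}, there is a unique $u\in L^2(t_1,t_2;H_0^1(\Omega))$, with $u_t\in L^2(t_1,t_2;H^{-1}(\Omega))$, such that
$$u_t-\dv A(x,t,\nabla u)=h,\qquad u(t_1)=0 .$$
We call it the energy solution and denote it by $\mathcal S_Dh$.

\begin{lemma}\label{fix}
Let $h\in L^\infty(D)$ and $k\ge1$. Put $\Phi(f)=\min\{|\nabla\mathcal S_D(f+h)|^q,k\}$. Let $\mathcal K\subset\{f\in L^2(D):0\le f\le k\}$ be nonempty, closed and convex, with $\Phi(\mathcal K)\subset\mathcal K$. Then $\Phi$ has a fixed point in $\mathcal K$.
\end{lemma}
\begin{proof}
Let $f_j\rightharpoonup f$ in $L^2(D)$, and let $u_j,u$ be the corresponding energy solutions. By the Aubin--Lions lemma, $\{u_j\}$ is relatively compact in $L^2(D)$. Hence
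$$\Lambda_2\|\nabla(u_j-u)\|_2^2\le\int(f_j-f)(u_j-u)\to0 .$$
So $\Phi$ is continuous and compact, and Schauder's theorem applies.
\end{proof}

The next lemma is standard (compare \cite{BDGO}).

\begin{lemma}\label{comp}
Suppose that, near each compact subset of $O$ and for large $k$, the function $u_k$ is a weak solution, with $u_k,\nabla u_k,H_k\in L^2$, of $\partial_tu_k-\dv A(x,t,\nabla u_k)=H_k$. Suppose also that $u_k$, $|\nabla u_k|^q$ and $H_k$ are bounded in $L^1_{\rm loc}(O)$. Then, along a subsequence, $u_k\to u$, $\nabla u_k\to\nabla u$ and $A(\cdot,\nabla u_k)\to A(\cdot,\nabla u)$, a.e.\ and in $L^1_{\rm loc}(O)$.
\end{lemma}
\begin{proof}
By \cite[Corollary 4]{Si} we may assume that $u_k\to u$ in $L^1_{\rm loc}$. Let $T_\delta$ be truncation at height $\delta$, and let $0\le\eta\in C_c^\infty(O)$. Testing the difference of two equations with $\eta T_\delta(u_k-u_l)$ gives
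$$\int_{\{|u_k-u_l|<\delta\}}\eta|\nabla(u_k-u_l)|^2\le C_\eta\delta .$$
Thus $\nabla u_k$ is locally Cauchy in measure. The rest follows from the $L^q$ bound and \eqref{A1}.
\end{proof}

\section{Estimates on potentials}
The facts in this section are versions of known ones; see \cite{HW,AH} and \cite[Theorem 4.36]{Ng}. We give the proofs because we need all $p>1$ and a local form of Wolff's inequality.

A \emph{dyadic box} is a set $P=2^k(j+[0,1)^N)\times4^k(i+[0,1))$ with $k,i\in\mathbb Z$ and $j\in\mathbb Z^N$. Its side is $\ell(P)=2^k$, so that $|P|=\ell(P)^n$, and its parent is $\hat P$. We put $r_P=2\sqrt N\,\ell(P)$. Then $P\subset Q_{r_P}(z)$ for every $z\in P$. For a measure $\nu\ge0$ let
$$a_P=\frac{\nu(P)}{\ell(P)^{n-1}},\qquad\mathcal E_R(\nu)=\sum_{\ell(P)\le R}a_P^q|P| .$$

\begin{lemma}\label{wolff}
For every finite family $\mathcal F$ of dyadic boxes,
\begin{equation}\label{W1}
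\sum_{P\in\mathcal F}a_P^q|P|\lesssim\int\sup_{P\in\mathcal F}a_P^q\chi_P .
\end{equation}
Moreover, for $0<R\le\infty$,
\begin{equation}\label{W2}
\|\I_1^R[\nu]\|_q^q\sim\|\M_1^R[\nu]\|_q^q\sim\mathcal E_R(\nu)\sim\mathcal E_{2R}(\nu).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal F_j=\{P\in\mathcal F:2^j<a_P\le2^{j+1}\}$. Since $a_P|P|=\ell(P)\nu(P)$, we have $\sum_{P'\subset P}a_{P'}|P'|\le2a_P|P|$. Applied to the maximal boxes of $\mathcal F_j$, this gives
$$\sum_{P\in\mathcal F_j}a_P|P|\le2^{j+2}\big|\{\textstyle\sup_{\mathcal F}a_P\chi_P>2^j\}\big| .$$
Multiplying by $2^{(j+1)(q-1)}$ and summing over $j$, we get \eqref{W1}.

The sum of $a_P^q|P|$ over the boxes of side $\ell$ is comparable to the sum over the boxes of side $2\ell$. It is also comparable to $\int(\rho^{1-n}\nu(Q_\rho(z)))^qdz$ for $\rho\sim\ell$. Hence
$$\|\M_1^R[\nu]\|_q^q\lesssim\mathcal E_R(\nu)\sim\mathcal E_{2R}(\nu)\lesssim\|\I_1^R[\nu]\|_q^q .$$
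The remaining bound $\|\I_1^R[\nu]\|_q\lesssim\|\M_1^R[\nu]\|_q$ is the parabolic Muckenhoupt--Wheeden inequality \cite[Theorem 4.2]{Ng}.
\end{proof}

Let $[\nu]_R$ be the best constant in the trace inequality
$$\int(\I_1^R[f])^p\,d|\nu|\le[\nu]_R\|f\|_p^p,\qquad f\ge0 .$$
It is subadditive in $\nu$, and it does not increase under convolution with a probability measure. For $\nu\ge0$, the trace inequality is equivalent by duality to
\begin{equation}\label{dual}
\|\I_1^R[g\nu]\|_q^q\le[\nu]_R^{q-1}\int g^q\,d\nu,\qquad g\ge0 .
\end{equation}
In particular $[\nu]_{2R}\sim[\nu]_R$, by \eqref{W2}. The choice $f=\chi_{Q_{2r}(z)}$ gives
\begin{equation}\label{morrey}
|\nu|(Q_r(z))\lesssim[\nu]_R\,r^{n-p}\qquad\text{for }r\le R .
\end{equation}
Put $\Cp^R(K)=\inf\{\|f\|_p^p:f\ge0,\ \I_1^R[f]\ge\chi_K\}$. By \cite[Proposition 4.8]{Ng}, the $L^q$ norms of the backward potentials of $\nu\ge0$ with kernels $\mathcal H_1$ and $\mathcal G_1$ are comparable to those of $\I_1[\nu]$ and $\I_1^R[\nu]$, respectively. The dual definition of capacity \cite[Theorem 2.5.1]{AH} therefore gives
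\begin{equation}\label{capeq}
\Cp^\infty\sim\Cp_{\mathcal H_1,p},\qquad\Cp^R\sim_R\Cp_{\mathcal G_1,p}\quad(R<\infty).
\end{equation}

\begin{lemma}\label{trace}
We have $[\nu]_\infty\sim[\nu]_{\mathcal H}$, and $[\nu]_R\sim_R[\nu]_{\mathcal G}$ for $R<\infty$.
\end{lemma}
\begin{proof}
Let $\nu\ge0$. Clearly $\nu\le[\nu]_R\Cp^R$. Conversely, suppose that $\nu\le B\Cp^R$ on compact sets. Then $\nu(\{\I_1^R[f]>\lambda\})\le B\lambda^{-p}\|f\|_p^p$, so
$$\int_P\I_1^R[f]\,d\nu\lesssim B^{1/p}\nu(P)^{1/q}\|f\|_p .$$
By duality and \eqref{W2}, $\mathcal E_R(\chi_P\nu)\lesssim B^{q-1}\nu(P)$ for every dyadic box $P$. The dyadic Carleson embedding theorem now gives $\mathcal E_R(g\nu)\lesssim B^{q-1}\int g^qd\nu$. Hence $[\nu]_R\lesssim B$, and we conclude by \eqref{capeq}.
\end{proof}

\section{Interior and boundary estimates}\label{s:lin}
Call a measurable matrix field $a(x,t)$ \emph{admissible} if $|a\xi|\le\Lambda_1|\xi|$ and $\langle a\xi,\xi\rangle\ge\Lambda_2|\xi|^2$. We use the classical observation that, for a given function $u$,
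\begin{equation}\label{linear}
A(x,t,\nabla u)=a(x,t)\nabla u\quad\text{with $a$ admissible.}
\end{equation}
Indeed, where $\nabla u\ne0$, let $e=\nabla u/|\nabla u|$ and write $A(x,t,\nabla u)=|\nabla u|(\lambda e+e')$ with $e'\perp e$. Then $\lambda\ge\Lambda_2$ and $\lambda^2+|e'|^2\le\Lambda_1^2$. We take $a=\lambda I+e'\otimes e-e\otimes e'$ there, and $a=\Lambda_2I$ elsewhere.

Fix an admissible $a$. For bounded $h$ with bounded support, let $w=Gh$ be the energy solution of $w_t-\dv(a\nabla w)=h$ in $\Omega\times\R$ which vanishes on the lateral boundary and for very negative $t$. Aronson's Gaussian bound \cite{Ar} and the comparison principle give
\begin{equation}\label{gauss}
|Gh(z)|\lesssim\I_2[|h|](z)=\frac1N\int\frac{|h(y)|}{\|z-y\|^N}\,dy ;
\end{equation}
see also \cite[Theorem 2.1]{Ng}.

\begin{lemma}\label{local}
Let $w=Gh$, with $h=0$ in $Q_\rho(z)$, where $z\in\R^{N+1}$ is arbitrary. Then
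\begin{equation}\label{ta}
\Big(\fint_{Q_r(z)}|\nabla w|^\theta\Big)^{1/\theta}\lesssim r^{\alpha-1}\rho^{-\alpha}\sup_{Q_\rho(z)}|w|\qquad\text{for }0<r\le\rho/2,
\end{equation}
with $(\theta,\alpha)=(2,0)$. If $\R^N\setminus\Omega$ is $c_0$-thick, then \eqref{ta} holds with some $\theta>2$ and $\alpha\in(0,1)$ depending only on $N,\Lambda_1,\Lambda_2,c_0$.
\end{lemma}
\begin{proof}
The first assertion is Caccioppoli's inequality. Its test function $\eta^2w$ is allowed in any $\Omega$.

For the second, write $Q_s^-(x,t)=B_s(x)\times(t-s^2,t)$. The interior and boundary estimates of \cite[Theorems 7.1 and 7.5]{Ng}, applied to the field $a\xi$, give
\begin{align*}
\Big(\fint_{Q^-_{s/6}(y)}|\nabla w|^\theta\Big)^{1/\theta}&\lesssim\fint_{Q_s^-(y)}|\nabla w|,\\
\fint_{Q_s^-(y)}|\nabla w|^2&\lesssim\Big(\frac s{s_1}\Big)^{2\alpha-2}\fint_{Q^-_{s_1}(y)}|\nabla w|^2
\end{align*}
for $y\in Q_{3\rho/4}(z)$ and $s\le s_1=\rho/100$. By Caccioppoli's inequality, the last average is at most $C\rho^{-2}\sup_{Q_\rho(z)}|w|^2$. It remains to cover $Q_r(z)$ by a bounded number of cylinders $Q^-_{s/6}(y)$ with $s=r/100$.
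\end{proof}

With the exponents of the thick case, we define $q_*=\min\{\theta,\frac{2-\alpha}{1-\alpha}\}>2$. Under either alternative in \eqref{H}, estimate \eqref{ta} then holds with exponents satisfying
\begin{equation}\label{range}
q<\theta,\qquad(1-\alpha)(q-1)<1 .
\end{equation}

For a dyadic box $P$ put $P^*=\{z:\dist(z,P)<4r_P\}$, and write $\hat P^*=(\hat P)^*$. Note that $P^*\subset\hat P^*$. For boxes $P$ of a fixed side, the sets $\hat P^*$ have bounded overlap.

\begin{proposition}\label{dec}
Let $D=\Omega\times(t_1,t_2)$ be bounded, $h\in L^\infty(D)$ and $u=\mathcal S_Dh$. Then
\begin{equation}\label{sum}
|\nabla u|\le\sum_{\ell(P)<\diam D}\Big(\ell(P)^{1-n}\int_{\hat P^*}|h|\Big)\,b_P\qquad\text{a.e.\ in }D .
\end{equation}
Here $b_P\ge0$ vanishes outside $P$, and
\begin{equation}\label{bP}
\Big(\fint_{Q_r(z)}b_P^\theta\Big)^{1/\theta}\lesssim\Big(\frac{\ell(P)}r\Big)^{1-\alpha}\qquad\text{for all }z\in\R^{N+1},\ 0<r\le\ell(P).
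\end{equation}
\end{proposition}
\begin{proof}
By \eqref{linear}, $u=Gh$ in $D$ for some admissible $a$. Put $w_P=G[\chi_{\hat P^*\setminus P^*}h]$. If $z\in P$, the datum of $w_P$ vanishes in $Q_{4r_P}(z)$. So \eqref{gauss} gives
$$\sup_{Q_{2r_P}(z)}|w_P|\lesssim\ell(P)^{-N}\int_{\hat P^*}|h| .$$
Define $b_P$ so that the corresponding term of \eqref{sum} equals $\chi_P|\nabla w_P|$, with $b_P=0$ if its coefficient vanishes. A cylinder $Q_r(z)$ which meets $P$ lies in $Q_{2r}(z')$ for some $z'\in P$. Hence \eqref{bP} follows from \eqref{ta} with $\rho=2r_P$.

If $P$ meets $D$ and $\ell(P)\ge\diam D$, then $P^*\supset D$. Thus, for a small box $P_0$, telescoping gives
$$u=G[\chi_{P_0^*}h]+\sum_{P\supset P_0,\ \ell(P)<\diam D}w_P\qquad\text{in }P_0\cap D .$$
By the energy inequality and \eqref{gauss},
$$\sum_{\ell(P_0)=\ell}\int|\nabla G[\chi_{P_0^*}h]|^2\lesssim\sum_{\ell(P_0)=\ell}\ell^2\|h\|_\infty\int_{P_0^*}|h|\lesssim\ell^2\|h\|_\infty\|h\|_1 .$$
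Letting $\ell\to0$, we obtain \eqref{sum}.
\end{proof}

\section{Global capacitary gradient bounds}
\begin{proposition}\label{main}
Assume \eqref{H}. Let $D,h,u$ be as in Proposition \ref{dec}, and let $\diam D\le R\le\infty$. Then
\begin{equation}\label{key}
[\chi_D|\nabla u|^q]_R\lesssim[h]_R^q .
\end{equation}
Moreover, for every $\delta>0$ there are $U_\delta,V_\delta\ge0$ with $\chi_D|\nabla u|\le U_\delta+V_\delta$ such that
\begin{equation}\label{UV}
\|U_\delta\|_{L^q(E)}\lesssim\|\I_1^\delta[\chi_{E_\delta}|h|]\|_q,\qquad
\|V_\delta\|_{L^\theta(Q_1(z))}\lesssim_\delta[h]_R
\end{equation}
for all measurable $E$ and all $z$. Here $E_\delta$ is the $C(N)\delta$-neighbourhood of $E$. If $\delta\ge\diam D$, then $V_\delta=0$.
\end{proposition}
\begin{proof}
By \eqref{range} we can fix $s\in(1,p)$ so close to $p$ that, with $m=(p-1)s'>p$,
$$s'\le\theta,\qquad\gamma:=n\Big(\frac1s-\frac1m\Big)+(1-\alpha)(q-1)<1 .$$
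For $f\ge0$ write $\langle f\rangle_r(z)=\fint_{Q_r(z)}f$, so that $\I_1^R[f]=|Q_1|\int_0^R\langle f\rangle_r\,dr$. The operator $M_sf=\sup_r\langle f^s\rangle_r^{1/s}$ is bounded on $L^p$.

Let $f,g\ge0$, $\ell=\ell(P)<R$ and $z\in\hat P^*$. We claim that
\begin{align}
\ell^{1-n}\int b_P\,g&\lesssim\int_{\ell/2}^\ell\langle M_sg\rangle_r(z)\,dr,\label{one}\\
\ell^{1-n}\int b_P\,(\I_1^R[f])^{p-1}g&\lesssim\big(\I_1^{CR}[M_sf](z)\big)^{p-1}\int_{\ell/2}^\ell\langle M_sg\rangle_r(z)\,dr,\label{two}
\end{align}
where $C=C(N)$. By scaling we may take $\ell=1$. At every point of $Q_1(z)$ we have $M_sg\gtrsim\|g\|_{L^s(P^*)}$. Therefore
\begin{equation}\label{gs}
\|g\|_{L^s(P^*)}\lesssim\int_{1/2}^1\langle M_sg\rangle_r(z)\,dr .
\end{equation}
Let $d\tau=b_P^{s'}\,dxdt$. By \eqref{bP}, $\tau$ has total mass $\lesssim1$, and $\tau(Q_r(y))\lesssim r^{n-(1-\alpha)s'}$ for all $y$ and $r\le1$. H\"older's inequality and \eqref{gs} give \eqref{one}.

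For $r\le1$, Fubini's theorem gives
$$\int\langle f\rangle_r^m\,d\tau\le\sup_P\langle f\rangle_r^{m-s}\int\langle f^s\rangle_r\,d\tau
\lesssim r^{-\frac{n(m-s)}s-(1-\alpha)s'}\|f\|_{L^s(P^*)}^m .$$
Since $s'/m=q-1$, this says that $\|\langle f\rangle_r\|_{L^m(\tau)}\lesssim r^{-\gamma}\|f\|_{L^s(P^*)}$. For $r\ge1$ and $y\in P$ we have $\langle f\rangle_r(y)\lesssim\langle f\rangle_{Cr}(z)$. We integrate in $r$, using $\gamma<1$ and \eqref{gs} for $f$, and obtain
$$\|\I_1^R[f]\|_{L^m(\tau)}\lesssim\|f\|_{L^s(P^*)}+\I_1^{CR}[f](z)\lesssim\I_1^{CR}[M_sf](z).$$
By H\"older's inequality, the left side of \eqref{two} is at most $\|\I_1^R[f]\|_{L^m(\tau)}^{p-1}\|g\|_{L^s(P)}$. This proves \eqref{two}.

Now integrate \eqref{two} against $|h(z)|\,dz$ over $\hat P^*$ and sum over $P$. By \eqref{sum} and bounded overlap,
\begin{align*}
\int_D|\nabla u|(\I_1^R[f])^{p-1}g&\lesssim\int\big(\I_1^{CR}[M_sf]\big)^{p-1}\,\I_1^R[M_sg]\,|h|\\
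&\le[h]_{CR}\|M_sf\|_p^{p-1}\|M_sg\|_p\lesssim[h]_R\|f\|_p^{p-1}\|g\|_p .
\end{align*}
As $(p-1)q=p$, taking the supremum over $g$ gives \eqref{key}.

Let $U_\delta$ be the part of the sum \eqref{sum} with $\ell(P)\le\delta$, and let $V_\delta$ be the rest. If $g$ vanishes outside $E$, then \eqref{one} gives in the same way
$$\int U_\delta\,g\lesssim\int_{E_\delta}\I_1^\delta[M_sg]\,|h|=\int M_sg\;\I_1^\delta[\chi_{E_\delta}|h|] .$$
This proves the first bound in \eqref{UV}.

By \eqref{morrey}, the coefficient of $b_P$ in \eqref{sum} is $\lesssim[h]_R\ell(P)^{1-p}$. At most $C(N,\delta)$ boxes with $\delta<\ell(P)<1$ meet $Q_1(z)$. By \eqref{bP}, the boxes of side $\ell\ge1$ contribute at most $C[h]_R\ell^{2-p-\alpha}$ to the norm in $L^\theta(Q_1(z))$. These terms are summable over dyadic $\ell$, because \eqref{range} gives $p>2-\alpha$.
\end{proof}

From now on, $\rho_k\ge0$ is a smooth function of integral one supported in $Q_{1/k}\cap\{t>0\}$.

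\begin{proof}[Proof of Theorem \ref{T1}]
Let $R=2T_0$, $h_k=\chi_{\Omega_T}(\rho_k*\omega)$ and $u_k=\mathcal S_{\Omega_T}h_k$. Then $h_k\to\omega$ in $\mathcal D'(\Omega\times(-\infty,T))$. Proposition \ref{main} with $\delta=R$, together with \eqref{W2}, gives
$$\|\nabla u_k\|_q\lesssim\|\M_1^R[|\omega|]\|_q,\qquad[|\nabla u_k|^q]_R\lesssim[\omega]_R^q .$$
By Poincar\'e's inequality, $u_k$ is bounded in $L^r(0,T;W_0^{1,r}(\Omega))$ with $r=\min\{q,2\}$. We conclude by Lemma \ref{comp}, Fatou's lemma and Lemma \ref{trace}.
\end{proof}

\section{Existence for Riccati type parabolic equations}
\subsection{The range covered by the capacitary estimate}
\begin{proof}[Proof of Theorem \ref{T3}, and of Theorem \ref{T2} under \eqref{H}]
For Theorem \ref{T2} we take $R=2T_0$, $D_k=\Omega_T$ and $O=\Omega\times(-\infty,T)$.

For Theorem \ref{T3} we take $R=\infty$, $\omega=\mu$, $O=\R^{N+1}$ and $D_k=B_k\times(-k^2,k^2)$. If $\mu$ is carried by $\{t\ge0\}$, we take $D_k=B_k\times(0,k^2)$ instead. Complements of balls are $c_0(N)$-thick, which fixes $q_*$ in this case.

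In both cases put $\varepsilon=[\omega]_R$ and $h_k=\chi_{D_k}(\rho_k*\omega)$, so that $[h_k]_R\le\varepsilon$. By Lemma \ref{trace}, we may assume that $\varepsilon$ is small.

\textbf{Step 1. Approximate solutions.} The set
$$\mathcal K=\{f\in L^2(D_k):0\le f\le k,\ [f]_R\le\varepsilon\}$$
is convex, and it is closed by Fatou's lemma. For $f\in\mathcal K$, estimate \eqref{key} gives $[|\nabla\mathcal S_{D_k}(f+h_k)|^q]_R\le C\varepsilon^q\le\varepsilon$. Lemma \ref{fix} provides $u_k=\mathcal S_{D_k}H_k$, where
\begin{equation}\label{approx}
H_k=\min\{F_k,k\}+h_k,\qquad F_k=|\nabla u_k|^q,\qquad[F_k]_R\le C\varepsilon^q\le\varepsilon .
\end{equation}

\textbf{Step 2. Equi-integrability.} For $j\ge1$ let
$$e(j)=\lim_{M\to\infty}\sup_k\int_{Q_j\cap\{F_k>M\}}F_k .$$
By \eqref{morrey}, $\sup_k\int_{Q_j}F_k\lesssim_R j^n$. So $e(j)$ grows at most polynomially.

Apply \eqref{UV} to $u_k$ with $E=Q_j$, taking $\delta<R$ so small that $E_\delta\subset Q_{j+1}$. We have $|H_k|\le F_k\chi_{\{F_k>M\}}+M+\rho_k*|\omega|$. Using \eqref{dual} for the measure $F_k\,dxdt$, we get
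$$\|U_\delta\|_{L^q(Q_j)}^q\lesssim\varepsilon^{q-1}\int_{Q_{j+1}\cap\{F_k>M\}}F_k+(M\delta)^qj^n+\|\I_1^\delta[\chi_{Q_{j+2}}|\omega|]\|_q^q .$$
The last term is finite for $\delta=R$, by \eqref{dual}. It therefore tends to $0$ with $\delta$, by dominated convergence. On the other hand,
$$\int_{Q_j\cap\{F_k>M'\}}F_k\lesssim\|U_\delta\|_{L^q(Q_j)}^q+\|V_\delta\|_{L^\theta(Q_j)}^q\,\big|Q_j\cap\{F_k>M'\}\big|^{1-q/\theta}.$$
By \eqref{UV}, the last term here tends to $0$ as $M'\to\infty$, uniformly in $k$. We let $M'\to\infty$, then $\delta\to0$, then $M\to\infty$. For small $\varepsilon$ this yields
$$e(j)\le C\varepsilon^{q-1}e(j+1)\le\tfrac12e(j+1),$$
with $C$ independent of $j$. Polynomial growth now forces $e(j)=0$ for all $j$.

\textbf{Step 3. Passage to the limit.} We need a local $L^1$ bound for $u_k$. In $\Omega_T$ it follows from Poincar\'e's inequality. In $\R^{N+1}$ with $q<2$ we have $p>2$, and \eqref{gauss} and \eqref{morrey} give
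$$\fint_{Q_r}|u_k|\lesssim r^{-N}\int_{Q_{2r}}|H_k|+\int_r^\infty\rho^{2-p}\frac{d\rho}\rho\lesssim r^{2-p}.$$
In $\R^{N+1}$ with $q\ge2$, fix $\zeta\in C_c^\infty(B_1)$ of integral one. By the equation, the derivative of $t\mapsto\int u_k\zeta\,dx$ is bounded in $L^1_{\rm loc}(\R)$. We subtract from $u_k$ the value of this function at $t=-1$. This value is $0$ if $D_k\subset\{t>0\}$. Poincar\'e's inequality then gives the local bound.

Lemma \ref{comp} now applies. By Step 2 and Vitali's theorem, $\min\{F_k,k\}\to|\nabla u|^q$ in $L^1_{\rm loc}(O)$. Hence $u$ is a solution. The stated estimates follow from Fatou's lemma, \eqref{approx} and Lemma \ref{trace}.
\end{proof}

\subsection{The endpoint $q=2$ in an arbitrary open set}
Here Proposition \ref{main} is not available. We use exponential test functions, following the idea of Boccardo, Murat and Puel \cite{BMP}.

\begin{proof}[Proof of Theorem \ref{T2} for $q=2$]
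Keep $R=2T_0$, $O$, $h_k$ and $\varepsilon=[\omega]_R$ as above. Put $\lambda_k=\chi_{\Omega_T}(\rho_k*|\omega|)$ and $m_0=|\omega|(\R^{N+1})$. Lemma \ref{fix}, with $\mathcal K=\{0\le f\le k\}$, gives
$$u_k=\mathcal S_{\Omega_T}(f_k+h_k),\qquad f_k=\min\{|\nabla u_k|^2,k\}.$$
Let $a_k$ be the matrix given by \eqref{linear}. Each $u_k$ is bounded, by \eqref{gauss}. The computations below are therefore justified by the usual chain rule for energy solutions.

\textbf{Step 1. Weighted energy bounds.} Let $\gamma=3/\Lambda_2$ and $Z_k=\cosh(2\gamma u_k)$. Then $Z_k-1$ has zero initial and lateral values, and
\begin{equation}\label{Z}
\partial_tZ_k-\dv(a_k\nabla Z_k)+2\gamma Z_k|\nabla u_k|^2\le2\gamma Z_k\lambda_k .
\end{equation}
By comparison and \eqref{gauss}, $0\le Z_k-1\lesssim\I_2[Z_k\lambda_k]$. The kernel of $\I_1^{4R}$ is comparable to $\|z\|^{1-n}$ for $\|z\|\le2R$. Its convolution with itself is therefore $\gtrsim\|z\|^{-N}$ for $\|z\|\le R$. Thus, for $\nu\ge0$ carried by $\overline{\Omega_T}$,
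\begin{equation}\label{II}
\I_2[\nu]\lesssim\I_1^{4R}\big[\I_1^{4R}[\nu]\big]\qquad\text{on }\overline{\Omega_T}.
\end{equation}
The trace inequality for $\lambda_l$ and its dual \eqref{dual} for $\lambda_k$ now give
$$\|Z_k-1\|_{L^2(\lambda_l)}\le C\varepsilon\|Z_k\|_{L^2(\lambda_k)}\qquad\text{for all }k,l .$$
Assume that $C\varepsilon\le\frac12$. Taking first $l=k$ and then a general $l$, we find $\int Z_k^2\lambda_l\le4m_0$.

Testing the equation of $u_k$ with $\sinh(2\gamma u_k)$ gives $\int Z_k|\nabla u_k|^2\lesssim m_0$. Testing \eqref{Z} with $Z_k-1$ gives $\int|\nabla Z_k|^2\lesssim m_0$. Finally, test \eqref{Z} with $Z_l-1$, exchange $k$ and $l$, and add. The time derivatives contribute $\int_\Omega(Z_k-1)(Z_l-1)(T)\,dx\ge0$. The two diffusion terms are bounded in absolute value by $\Lambda_1\|\nabla Z_k\|_2\|\nabla Z_l\|_2$. Altogether,
\begin{equation}\label{mixed}
\int_{\Omega_T}Z_kZ_l\big(|\nabla u_k|^2+|\nabla u_l|^2+\lambda_k+\lambda_l\big)\lesssim m_0\qquad\text{for all }k,l .
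\end{equation}
By Lemma \ref{comp} we may assume that $u_k\to u$ and $\nabla u_k\to\nabla u$ a.e., with $u\in L^2(0,T;H_0^1(\Omega))$.

Put $w=u_k-u_l$, $S=\sinh(\gamma w)$ and $\mathcal A=A(\cdot,\nabla u_k)-A(\cdot,\nabla u_l)$. In $O$ we have
$$\partial_tS=\dv\big(\gamma\cosh(\gamma w)\mathcal A\big)-\gamma^2S\,\mathcal A\cdot\nabla w+\gamma\cosh(\gamma w)(f_k-f_l+h_k-h_l).$$
Since $\cosh^2(\gamma w)\le4Z_kZ_l$, estimate \eqref{mixed} shows that, uniformly in $k$ and $l$,
\begin{equation}\label{S}
\begin{gathered}
S\text{ is bounded in }L^2(0,T;H_0^1(\Omega))\text{ and in }L^2(\lambda_k+\lambda_l),\\
\partial_tS\text{ is bounded in }\dv L^2(O)+L^1(O).
\end{gathered}
\end{equation}

\textbf{Step 2. The measure term.} We show that $E_{kl}:=\int S(h_k-h_l)\to0$ as $k,l\to\infty$. By \eqref{II} and \eqref{dual}, $\int\I_2[|\omega|]\,d|\omega|<\infty$. Let $\eta>0$. By Egorov's theorem there is a compact $K\subset O$ with $|\omega|(O\setminus K)<\eta$, on which $\I_2^\delta[|\omega|]\to0$ uniformly as $\delta\to0$. By \eqref{S} and the Cauchy--Schwarz inequality, the part of $\omega$ outside $K$ contributes at most $C\eta^{1/2}$ to $|E_{kl}|$.

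Let $\omega'=\chi_K\omega$. If $z'$ is a point of $K$ nearest to $z$, then $|\omega'|(Q_\rho(z))\le|\omega|(Q_{2\rho}(z'))$ for all $\rho$. Hence $\I_2^\delta[|\omega'|]\to0$ uniformly on $\R^{N+1}$. Let $\Psi$ be the backward heat potential of $\omega'$, so that $-\Psi_t-\Delta\Psi=\omega'$. The heat kernel is continuous away from the origin and is $\lesssim\|z\|^{-N}$. Thus $\Psi$ is a uniform limit of continuous functions. Also $|\nabla\Psi|\lesssim\I_1[|\omega'|]\in L^2_{\rm loc}$.

Take $\varphi\in C_c^\infty(O)$ equal to $1$ on $K$. Then $\omega'=\partial_tg_0+\dv g_1+g_2$, where
$$g_0=-\varphi\Psi,\qquad g_1=-\varphi\nabla\Psi,\qquad g_2=\varphi_t\Psi+\nabla\varphi\cdot\nabla\Psi .$$
These functions have compact support in $O$. As $k,l\to\infty$, $(\rho_k-\rho_l)*g_0\to0$ uniformly, while the convolutions of $\rho_k-\rho_l$ with $\nabla g_0$, $g_1$ and $g_2$ tend to $0$ in $L^2$. Integrating by parts and using \eqref{S}, we get $\int S\,(\rho_k-\rho_l)*\omega'\to0$. Since $\eta$ is arbitrary, $E_{kl}\to0$.

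\textbf{Step 3. Strong convergence.} Let $Y=\min\{|\nabla u_k|^2,|\nabla u_l|^2\}$. Then $|f_k-f_l|\le2|\nabla w|^2+2Y$. Testing the difference of the equations with $S$ gives
$$3\int\cosh(\gamma w)|\nabla w|^2\le2\int|S||\nabla w|^2+2\int|S|Y+E_{kl}.$$
For $L>0$ we have $|S|\le\min\{|S|,L\}+S^2/L$. Hence, by \eqref{mixed},
$$\int|\nabla w|^2\le2\int\min\{|S|,L\}\,Y+\frac{Cm_0}L+E_{kl}.$$
We let $k\to\infty$, then $l\to\infty$, then $L\to\infty$. Dominated convergence applies on the right, first with the majorant $L|\nabla u_l|^2$ and then with $L|\nabla u|^2$. With Fatou's lemma on the left, we obtain $\nabla u_l\to\nabla u$ in $L^2(\Omega_T)$. Thus $f_l\to|\nabla u|^2$ in $L^1(\Omega_T)$, and $u$ solves \eqref{D}.
\end{proof}

\section{Necessity of the capacity condition}
\begin{proof}[Proof of Theorem \ref{T4}]
We use only that $p>2$ and that
$$u_t-\dv F=\nu\ge|\nabla u|^q,\qquad|F|\le\Lambda_1|\nabla u| .$$
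Fix $z_0$ and $R$ with $\overline{Q_{2R}(z_0)}\subset O$. Test with $\eta^p$, where $\eta$ is a standard cutoff for $Q_R(z_0)$ in $Q_{2R}(z_0)$. Young's inequality gives
\begin{equation}\label{top}
\nu(Q_R(z_0))\lesssim R^{n-p}+R^N\fint_{Q_{2R}(z_0)}|u| .
\end{equation}

\textbf{Step 1. Averaging in space.} Choose $0\le\zeta\in C_c^\infty(B_2)$ of integral one and positive on $\overline{B_1}$, and put $\zeta_\rho=\rho^{-N}\zeta(\cdot/\rho)$. Choose $\psi\in C_c^\infty(-2,2)$ even, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$. For $z=(x,t)$ set
$$m(z;\rho,r)=\int\zeta_\rho(y-x)\,\psi\Big(\frac{s-t}{r^2}\Big)\,d\nu(y,s).$$
For $L\ge2$ we have $\zeta-\zeta_L=\dv X$, where $X(y)=\int_1^Ly\,\zeta_\lambda(y)\frac{d\lambda}\lambda$ is supported in $B_{2L}$. Test the equation with $(\zeta_r-\zeta_{Lr})(y-x)\psi((s-t)/r^2)$. In the term containing $\psi'$, integrate by parts in space, so that $u$ is replaced by $\nabla u$. If $Q_{2Lr}(z)\subset O$, this gives
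\begin{equation}\label{avg}
m(z;r,r)\le m(z;Lr,r)+C_L\,r^{-N-1}\int_{Q_{2Lr}(z)}|\nabla u| .
\end{equation}

\textbf{Step 2. A density bound.} Let $z\in Q_{R/2}(z_0)$, $r_j=2^{-j}R/4$ and $m_j=m(z;r_j,r_j)$. Then $m_j\gtrsim r_j^{-N}\nu(Q_{r_j}(z))$ and $m_0+m_1\lesssim R^{-N}\nu(Q_R(z_0))$. We use \eqref{avg} with $L=2$, the monotonicity of $\psi$, H\"older's inequality and $|\nabla u|^q\le\nu$. The result is
$$m_j\le m_{j-1}+Cr_j^{1-2/q}m_{j-2}^{1/q}\qquad(j\ge2).$$
Put $m_J^*=\max_{0\le j\le J}m_j$. Since $1-2/q<0$, summation gives
$$m_J^*\lesssim R^{-N}\nu(Q_R(z_0))+r_J^{1-2/q}(m_J^*)^{1/q}.$$
Now $(1-2/q)p=2-p$. By Young's inequality and \eqref{top},
\begin{equation}\label{dens0}
\nu(Q_r(z))\lesssim r^{n-p}+r^N\fint_{Q_{2R}(z_0)}|u|\qquad\text{for }r\le R/2 .
\end{equation}
In particular, with $B=1+R^{p-2}\fint_{Q_{2R}(z_0)}|u|$,
\begin{equation}\label{dens}
\nu(Q_r(z))\lesssim Br^{n-p}\qquad\text{for }z\in Q_{R/2}(z_0),\ r\le R/2 .
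\end{equation}
In case \textbf{b}, we take $z_0=0$ and let $R\to\infty$ in \eqref{dens0} along a suitable sequence. So in that case \eqref{dens} holds for all $z$ and $r$ with $B=1$, and we use this value of $B$ below.

\textbf{Step 3. A testing inequality.} Let $\kappa=10\sqrt N$. We claim that, if $Q^\sharp:=Q_{2\kappa r}(z)\subset Q_{R/2}(z_0)$, then
\begin{equation}\label{test}
\|\I_1^r[\chi_{Q_r(z)}\nu]\|_q^q\lesssim B^{q-1}\nu(Q^\sharp).
\end{equation}
For $\delta>0$ consider the finite family
$$\mathcal F=\{P:\delta\le\ell(P)\le r,\ \dist(P,Q_r(z))\le\kappa\ell(P)\},$$
and put $\mathcal E=\sum_{P\in\mathcal F}a_P^q|P|$. Let $L\ge2$ be a power of $2$. In this step, only the constants written $C_L$ depend on $L$.

All boxes of $\mathcal F$ lie in $Q^\sharp$. By \eqref{dens}, those with $L\ell(P)>r$ satisfy
\begin{equation}\label{large}
\sum a_P^q|P|\le C_L\,r^{-(n-p)(q-1)}\nu(Q^\sharp)^q\le C_LB^{q-1}\nu(Q^\sharp).
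\end{equation}
Now let $P\in\mathcal F$ have side $\ell\le r/L$. Pick $z_P=(x_P,t_P)\in P$ and define the slab
$$\Sigma_P=B_{2Lr_P}(x_P)\times(t_P-2r_P^2,t_P+2r_P^2).$$
Then $\Sigma_P\subset Q_{2Lr_P}(z_P)\subset Q^\sharp$. Let $\M$ be the parabolic Hardy--Littlewood maximal operator. By \eqref{avg},
\begin{equation}\label{slab}
a_P\lesssim\frac{\nu(\Sigma_P)}{\ell\,(L\ell)^N}+C_L\inf_P\M(\chi_{Q^\sharp}|\nabla u|).
\end{equation}
The slab $\Sigma_P$ meets at most $C(N)$ boxes $P'$ of side $L\ell$. These belong to $\mathcal F$, since $(2L+1)r_P+\kappa\ell\le\kappa L\ell$. For fixed $\ell$, each point lies in at most $CL^N$ slabs. Therefore
$$\sum_{P}\nu(\Sigma_P)^q\lesssim\sum_{P'}\nu(P')^{q-1}\sum_P\nu(\Sigma_P\cap P')\lesssim L^N\sum_{P'}\nu(P')^q,$$
where $P$ and $P'$ run over the boxes of $\mathcal F$ of sides $\ell$ and $L\ell$. Since $L^N\ell^{n-q}=L^{q-2}(L\ell)^{n-q}$, we obtain
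\begin{equation}\label{gain}
\sum_P\Big(\frac{\nu(\Sigma_P)}{\ell\,(L\ell)^N}\Big)^q|P|\lesssim L^{q-2}\sum_{P'}a_{P'}^q|P'| .
\end{equation}
We insert \eqref{large}, \eqref{slab} and \eqref{gain} into the right side of \eqref{W1}, and use the boundedness of $\M$ on $L^q$. This gives
$$\mathcal E\le CL^{q-2}\mathcal E+C_L\int_{Q^\sharp}|\nabla u|^q+C_LB^{q-1}\nu(Q^\sharp).$$
As $q<2$, we can fix $L$ with $CL^{q-2}\le\frac12$. Since $|\nabla u|^q\le\nu$, we get $\mathcal E\lesssim B^{q-1}\nu(Q^\sharp)$. Letting $\delta\to0$ and using \eqref{W2}, we obtain \eqref{test}.

\textbf{Step 4. From testing to capacity.} We follow Sawyer's argument for weak type inequalities \cite{Sa}. Let $f\ge0$ vanish outside $Q_{R/4}(z_0)$, with $\|f\|_p=1$. The sets $O_\lambda=\{\I_1[f]>\lambda\}$ are open, and $O_\lambda\subset Q_{R/2}(z_0)$ for $\lambda\ge\lambda_0:=CR^{1-n/p}$.

For such $\lambda$, take a Whitney covering of $O_\lambda$ by cylinders $Q^i=Q_{r_i}(z_i)$ with $4\kappa r_i=\dist(z_i,O_\lambda^c)$. It can be chosen so that the cylinders $\tilde Q^i=Q_{2\kappa r_i}(z_i)\subset O_\lambda$ have bounded overlap. Let $z_i'$ be a point of $O_\lambda^c$ nearest to $z_i$. For $y\in Q^i$ and $\rho\ge r_i$ we have $Q_\rho(y)\subset Q_{(4\kappa+2)\rho}(z_i')$. Hence, with $C_1=C_1(N)>1$,
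$$\I_1[f]\le\I_1^{r_i}[\chi_{\tilde Q^i}f]+(C_1-1)\lambda\qquad\text{in }Q^i .$$
Together with \eqref{test}, this yields
$$\lambda\,\nu(O_{C_1\lambda}\cap Q^i)\le\int_{\tilde Q^i}f\,\I_1^{r_i}[\chi_{Q^i}\nu]\lesssim B^{1/p}\|f\|_{L^p(\tilde Q^i)}\,\nu(\tilde Q^i)^{1/q}.$$
Put $\Theta(\lambda)=\lambda^p\nu(O_\lambda\cap Q_{R/2}(z_0))$. Summing over $i$ with H\"older's inequality, we find
$$\Theta(C_1\lambda)\lesssim B^{1/p}\Theta(\lambda)^{1/q}\qquad\text{for }\lambda\ge\lambda_0 .$$
By \eqref{dens}, $\Theta\lesssim B$ on $(0,C_1\lambda_0]$. By induction, $\Theta\lesssim B$ on $(0,\infty)$.

Let $K\subset Q_{R/8}(z_0)$ be compact. On $K$, the potential $\I_1^{R/8}[f]$ depends only on the values of $f$ in $Q_{R/4}(z_0)$. Hence $\nu(K)\lesssim B\Cp^{R/8}(K)$, and \textbf{a} follows from \eqref{capeq}.

In case \textbf{b} we have $B=1$ and may let $R\to\infty$. By monotone convergence, $\nu(\{\I_1[f]>\lambda\})\lesssim\lambda^{-p}\|f\|_p^p$ for all $f\ge0$. Thus $\nu\lesssim\Cp^\infty$, which proves \textbf{b}.
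\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Sufficiency follows from Theorems \ref{T2} and \ref{T3}. Necessity in \textbf{b} is Theorem \ref{T4}\textbf{b}. For necessity in \textbf{a}, apply Theorem \ref{T4}\textbf{a} in $O=\Omega\times(-\infty,T)$ to finitely many cylinders covering the support of $\omega$.
\end{proof}

\begin{remark}\label{rem}
Let $q\ge2$, let $\Omega$ be a ball, $A=\xi$, $\mu=0$, and let $0\le\sigma\in C_c^\infty(\Omega)$ be nonzero. If $\|\sigma\|_{C^1}$ is small, the usual contraction argument in $C([0,T];C^1(\overline\Omega))$ gives a solution of \eqref{D}. However, for small $\ell$ the measure $\omega=\sigma\otimes\delta_{\{t=0\}}$ charges only $O(\ell^{-N})$ boxes of side $\ell$. By H\"older's inequality,
$$\sum_{\ell(P)=\ell}a_P^q|P|\ge c\,\ell^{2-q}$$
with $c>0$ independent of $\ell$. So $\mathcal E_1(\omega)=\infty$. By \eqref{W2}, \eqref{dual} and Lemma \ref{trace}, $[\omega]_{\mathcal G}=\infty$.
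\end{remark}

\section{Nonexistence for $q>2$}
We use a staircase laminate. This device is due to Faraco \cite{Fa}, and was used by Astala, Faraco and Sz\'ekelyhidi \cite{AFS} to construct irregular solutions. Here it serves to construct test functions.

A \emph{laminate of finite order} is a probability measure on $2\times2$ matrices obtained from a Dirac mass by finitely many splittings. Each splitting replaces an atom by two atoms whose difference has rank one, and preserves mass and barycenter. We need the following result \cite[Lemma 3.2]{MS}.

\begin{lemma}\label{lam}
Let $\sum\lambda_i\delta_{X_i}$ be a laminate of finite order with distinct atoms and barycenter $X$. Let $U\subset\R^2$ be an open square, and let $\delta>0$ be small. There is a Lipschitz map $f:\overline U\to\R^2$ such that $f(x)=Xx$ on $\partial U$, $|f(x)-Xx|<\delta$ in $U$, and $|\{|\nabla f-X_i|<\delta\}|=\lambda_i|U|$ for each $i$.
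\end{lemma}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $p<2$, we can fix $\Lambda>1$ so large that $2^p\beta<1$, where $\beta=\frac{\Lambda+2}{4\Lambda+2}$. Let $\mathcal X$ be the space of measurable $\mathbb Z^2$-periodic functions $a:\R^2\to\{\Lambda^{-1},\Lambda\}$. It is complete in the metric of $L^1((0,1)^2)$.

Write $\nabla^\perp=(\partial_2,-\partial_1)$. Let $\mathcal U_k$ be the set of $a\in\mathcal X$ for which there are periodic Lipschitz functions $\psi,\phi$ with
\begin{equation}\label{corr}
\|\psi\|_\infty+\|\phi\|_\infty+\|a\nabla\psi-\nabla^\perp\phi-e_1\|_{L^p((0,1)^2)}<1/k .
\end{equation}
This set is open in $\mathcal X$.

\textbf{Step 1. $\mathcal U_k$ is dense.} It suffices to approximate a function of $\mathcal X$ which is constant on the squares of a dyadic grid. Let $U$ be one such square, and let $a_0$ be the value on it.

Denote the matrix $\operatorname{diag}(s,t)$ by $(s,t)$, and call it \emph{good} if $t/s\in\{\Lambda^{-1},\Lambda\}$. Matrices with the same $s$, or the same $t$, differ by a matrix of rank at most one. Take $S>1$ and perform the splittings
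$$(0,1)\to(1/a_0,1),\ (-S,1);\qquad(-S,1)\to(-S,-S/\Lambda),\ (-S,S).$$
The atom $(1/a_0,1)$ receives mass at least $1-\Lambda/S$. Next, for $\tau=S,2S,\dots,2^{j-1}S$ in turn, perform the splittings
\begin{align*}
(-\tau,\tau)&\to(\tau/\Lambda,\tau),\ (-2\tau,\tau);\\
(-2\tau,\tau)&\to(-2\tau,-2\tau/\Lambda),\ (-2\tau,2\tau).
\end{align*}
In each splitting the first new atom is good. In the last two, the second atom receives the fractions $\frac{\Lambda+1}{2\Lambda+1}$ and $\frac{\Lambda+2}{2\Lambda+2}$ of the mass, whose product is $\beta$. So the only atom of the final laminate which is not good is $(-2^jS,2^jS)$, and its mass is at most $\beta^j$.

Apply Lemma \ref{lam} and write $f=(\psi,x_2+\phi)$. Then $\psi$ and $\phi$ vanish on $\partial U$ and are bounded by $\delta$. Moreover,
$$a\nabla\psi-\nabla^\perp\phi-e_1=(a\,\partial_1f_1-\partial_2f_2,\ a\,\partial_2f_1+\partial_1f_2).$$
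Put $a=t/s$ where $\nabla f$ is within $\delta$ of a good atom $(s,t)$, and $a=\Lambda$ elsewhere in $U$. Then $a=a_0$ outside a set of measure at most $\Lambda|U|/S$, and
$$\fint_U|a\nabla\psi-\nabla^\perp\phi-e_1|^p\le C(\Lambda)\big(\delta^p+S^p(2^p\beta)^j\big).$$
We do this in every square, periodically. Choosing $S$ large, then $j$ large, then $\delta$ small, we obtain the density of $\mathcal U_k$.

\textbf{Step 2. Conclusion.} By Baire's theorem there is $a\in\bigcap_k\mathcal U_k$. Let $\psi_k,\phi_k$ be as in \eqref{corr}. We regard $a,\psi_k,\phi_k$ as functions on $\R^{N+1}$ depending only on $(x_1,x_2)$.

Let $u$ be as in the theorem, let $\nu=u_t-\dv(a\nabla u)$, and let $\varphi\in C_c^\infty(O)$. By mollification, the Lipschitz function $\varphi\psi_k$ is an admissible test function. Therefore
$$\int\varphi\,\nabla u\cdot a\nabla\psi_k=\int\varphi\psi_k\,d\nu+\int\psi_k\,(u\varphi_t-a\nabla u\cdot\nabla\varphi)\to0 .$$
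Also
$$\int\varphi\,\nabla u\cdot\nabla^\perp\phi_k=-\int\phi_k\,\nabla u\cdot\nabla^\perp\varphi\to0 .$$
Since $\nabla u\in L^q_{\rm loc}$ and $a\nabla\psi_k-\nabla^\perp\phi_k\to e_1$ in $L^p_{\rm loc}$, it follows that $\int\varphi\,\partial_{x_1}u=0$. Thus $\partial_{x_1}u=0$.

If $u$ solves \eqref{D}, then $u(t)\in W_0^{1,1}(\Omega)$ for a.e.\ $t$. As $\Omega$ is bounded, $\partial_{x_1}u=0$ forces $u=0$. The equation then gives $\omega=0$.
\end{proof}

\end{document}
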